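\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sec}{\mathbb{S}ec}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{The effective range of the generalized catalecticant method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N07; Secondary 14N05, 15A69}
\keywords{Tensor decomposition, Identifiability, Secant varieties, Star configurations}

\begin{abstract}
Laface, Massarenti and Rischter test the identifiability of a polynomial by intersecting the span of its derivatives with a secant variety. We determine all the cases in which this test is effective. For a fixed number of variables, its range is asymptotic to the generic rank as the degree grows. The test also certifies the border rank of the polynomial and the smoothness of the secant variety at it. For first derivatives we determine exactly when catalecticant minors can replace the equations of the secant variety. The effectiveness theorem holds for mixed tensors as well.
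\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Consider a homogeneous polynomial $F\in\CC[x_0,\dots,x_n]_d$ together with an expression
\begin{equation}\label{dec}
F=L_1^d+\dots+L_h^d
\end{equation}
in which the $L_i$ are linear forms. The least possible $h$ is the \textit{rank} of $F$. The least $h$ such that $F$ lies on the $h$-secant variety $\Sec_h(\cV^n_d)$ of the Veronese variety is its \textit{border rank}. The polynomial is \textit{$h$-identifiable} if the summands in (\ref{dec}) are unique up to order. In the terminology of \cite{COV17a}, a sufficient condition for identifiability is \textit{effective} if the general point of $\Sec_h(\cV^n_d)$ satisfies it.

Set $R_j=\binom{n+j}{n}$ and $N_j=R_j-1$. For $d\geq3$ the generic rank is about $R_d/(n+1)$, and with three exceptions the general polynomial of any smaller rank is identifiable \cite{COV17b}. Effective criteria have been obtained from catalecticants \cite{IK99}, \cite{MMS18}, from Kruskal's theorem \cite{Kr77}, \cite{COV17a}, from Koszul flattenings \cite{OO13}, \cite{KMW25}, and from Hilbert functions of points \cite{AC20}. They stop well below the generic rank. Their ranges grow like $R_{\lfloor d/2\rfloor}\sim d^n/(2^nn!)$ for fixed $n$, and like $n^{\lfloor d/2\rfloor}$ for fixed $d$.

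Laface, Massarenti and Rischter \cite{LMR21} proposed a criterion of another kind. Let $H^s_{\partial F}$ be the projective span of the partial derivatives of order $s$ of $F$. A differential operator of order $s$ can annihilate any $N_s$ of the summands in (\ref{dec}), and this produces points of $H^s_{\partial F}$ on $\Sec_{h-N_s}(\cV^n_{d-s})$. The criterion asks that there be no further points. We use it in the following form:
\begin{equation}\tag{$\star$}
\begin{gathered}
\dim H^s_{\partial F}=N_s,\text{ and the scheme }H^s_{\partial F}\cap\Sec_{h-N_s}(\cV^n_{d-s})\\
\text{consists of }\tbinom{h}{N_s}\text{ reduced points.}
\end{gathered}
\end{equation}
By Proposition \ref{sound}, this implies both hypotheses of \cite[Theorem 3.7]{LMR21}. That theorem gives effectiveness for $h\leq N_s+2$, that is, when the secant variety involved is the first or the second one. Our main result settles all cases.

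\begin{thm}\label{main}
Let $1\leq s<d$ and $h>N_s$. A general $F\in\Sec_h(\cV^n_d)$ satisfies $(\star)$ if and only if one of the following holds:
\begin{itemize}
\item[(i)] $d-s\geq3$ and $h<\dfrac{R_{d-s}+nN_s}{n+1}$;
\item[(ii)] $(d,s)=(3,1)$ and $h<\dfrac{4n+3-\sqrt{8n+1}}{2}$;
\item[(iii)] $n=1$ and $d=2h-1$;
\item[(iv)] $(n,d,s,h)$ is $(3,3,1,5)$ or $(3,5,1,11)$.
\end{itemize}
In every other case the intersection in $(\star)$ has more than $\binom{h}{N_s}$ points for general $F$.

Furthermore, any $F$ as in (\ref{dec}) satisfying $(\star)$ is $h$-identifiable, has rank and border rank $h$, and is a smooth point of $\Sec_h(\cV^n_d)$.
\end{thm}

For $s=1$ the bounds in (i) and (ii) appear in \cite[Remarks 3.2, 3.3]{LMR21} as necessary conditions, together with the exceptional cubics. The quintic surfaces of rank eleven in (iv) are a further exception. Note that some bound of this type is needed even when $h\leq N_s+2$: for plane cubics and $h=4$ the intersection is the Hessian curve.

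For $s=1$ the bound in (i) exceeds $\frac{d}{n+d}\cdot\frac{R_d}{n+1}$. It is therefore asymptotic to the generic rank as $d/n\to\infty$, and it has order $n^{d-2}$ for fixed $d\geq4$. Here are some values.
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$n$ & $d$ & $\max_{s<d/2}(N_s+2)$ & $R_{d/2}$ & Theorem \ref{main}, $s=1$ & generic rank\\
\hline
2 & 30 & 121 & 136 & 156 & 166\\
3 & 20 & 221 & 286 & 387 & 443\\
5 & 20 & 2003 & 3003 & 7088 & 8855\\
10 & 10 & 1002 & 3003 & 8407 & 16796
\end{tabular}
\end{center}

The proof rests on the remark that the rank of the differential of a sum does not change when the summands are rescaled. Hence Terracini's lemma controls all the points of a general secant space that lie off its coordinate hyperplanes. The argument applies to any flattening of any variety (Theorem \ref{eff}), and in Section \ref{Mix} we spell it out for mixed tensors.

The closest earlier result is due to Domanov and De Lathauwer \cite{DD15}. For products of three projective spaces, where the secant variety is a variety of matrices of bounded rank, they showed that generically there are no unexpected contractions of low rank in the range given by the dimension count. Loci of such contractions were also used by Blomenhofer and Lovitz \cite{BL26} to compute the border rank under Kruskal's hypothesis.

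Testing $(\star)$ requires equations for a secant variety. The authors of \cite{LMR21} report that equations from flattenings were enough in their experiments. For first derivatives we find the exact extent of this phenomenon. Let $\cD_k$ be the scheme of forms of degree $d-1$ defined by the minors of size $k+1$ of all the catalecticant matrices.

\begin{thm}\label{minors}
Let $d\geq3$, $h>n$, $f=\lfloor\frac{d-1}{2}\rfloor$, and let $F\in\Sec_h(\cV^n_d)$ be general. Then $H^1_{\partial F}\cap\cD_{h-n}$ consists of $\binom hn$ reduced points if and only if
\begin{itemize}
\item[-] $d$ is even and $h<R_f+n$; or
\item[-] $d$ is odd and $h<R_f+n-\frac{\sqrt{8n+1}-1}{2}$, with equality allowed for $n=1,3$.
\end{itemize}
\end{thm}

Beyond this range other equations are needed, and in general they are only available through elimination. So Theorem \ref{main} describes the reach of the criterion, but it does not provide a fast algorithm.

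\subsection*{Organization of the paper}
In Section \ref{Flat} we fix the notation and derive the consequences of $(\star)$. Section \ref{Eff} contains the general effectiveness theorem. We prove Theorem \ref{main} in Section \ref{Pol} and Theorem \ref{minors} in Section \ref{Min}. Section \ref{Mix} deals with mixed tensors.

\section{Flattenings and star configurations}\label{Flat}
We work over $\CC$. Let $A,B$ be vector spaces with $\dim A=m+1\geq2$ and $\dim B\geq2$. Let
$$X\subset\PP A\times\PP B\subset\PP(A\otimes B)$$
be an irreducible projective variety whose images in $\PP A$ and in $\PP B$ are non-degenerate, and call $Y\subset\PP B$ the second image. We write $\hat X,\hat Y$ for the affine cones, $S_j\subset B$ for the cone over $\Sec_j(Y)$, with $S_0=\{0\}$, and $\TT$ for Zariski tangent spaces. Throughout the paper
$$h=m+k,\qquad k\geq1,\qquad c=\codim_BS_k.$$

A \textit{decomposition} of length $h$ of a tensor $T$ is an expression $T=\sum_{i=1}^ha_i\otimes b_i$ with $([a_i],[b_i])\in X$. We regard $T$ as the linear map
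$$T:A^*\to B,\qquad T(\xi)=\sum_{i=1}^h\xi(a_i)b_i,$$
and set $H_T=\PP(T(A^*))$. We say that $T$ satisfies $(\star)$ if $\dim H_T=m$ and $H_T\cap\Sec_k(Y)$ consists of $\binom hm$ reduced points.

For polynomials, let $V$ be the space of linear forms and take $A=\Sym^sV$, $B=\Sym^{d-s}V$. The rule $L^d\mapsto L^s\otimes L^{d-s}$ embeds $\Sym^dV$ linearly in $A\otimes B$. Then $X=\cV^n_d$, $Y=\cV^n_{d-s}$, $m=N_s$ and $H_F=H^s_{\partial F}$, so we recover the condition of the introduction.

Suppose that the $a_i$ are in \textit{linear general position}, meaning that any $m+1$ of them are independent. For each $I\subset\{1,\dots,h\}$ of cardinality $k$ there is a unique $[\xi_I]\in\PP A^*$ vanishing on the $a_j$ with $j\notin I$. These $\binom hm$ \textit{star points} are distinct, and $T(\xi_I)\in S_k$.

We need two classical facts. The first one is Palatini's lemma. Recall that by Terracini's lemma $\dim S_j=\dim(\TT_{b_1}\hat Y+\dots+\TT_{b_j}\hat Y)$ for general $b_1,\dots,b_j\in\hat Y$.

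\begin{Lemma}\label{pal}
For all $t\geq0$ we have $\dim S_{k+t}-\dim S_k\geq\min\{2t,c\}$.
\end{Lemma}
\begin{proof}
Let $\Lambda$ be the sum of $j$ general tangent spaces of $\hat Y$. By Terracini's lemma and generic smoothness, $\dim S_{j+1}-\dim S_j$ is the dimension of the image of $\hat Y$ in $B/\Lambda$. This image is an irreducible cone spanning $B/\Lambda$, so its dimension is at least $\min\{2,\codim S_j\}$. Now iterate.
\end{proof}

The second one is the counting step in Kruskal's permutation lemma \cite{Kr77}; see also \cite{BL26}. By a \textit{$j$-span} we mean the span of $j$ of the $a_i$.

\begin{Lemma}\label{perm}
Let $a_1,\dots,a_h$ be in linear general position and let $2\leq j\leq m$. A subspace $P\subset A$ of dimension $j-1$ lies in at most $h-j+1$ of the $j$-spans, and equality holds if and only if $P$ is a $(j-1)$-span.
\end{Lemma}
\begin{proof}
Suppose that $P$ contains $x\leq j-1$ of the $a_i$ and lies in $y$ of the $j$-spans. Each of these contains $j$ of the $a_i$, and any two of them meet exactly in $P$. Hence $y(j-x)\leq h-x$, that is $y\leq1+\frac{h-j}{j-x}$. As $h>j$, we get $y\leq h-j+1$, with equality only if $x=j-1$. Conversely, a $(j-1)$-span lies in $h-j+1$ distinct $j$-spans.
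\end{proof}

The next statement refines the identifiability part of \cite[Theorem 3.7]{LMR21}. The argument for the border rank is the border substitution method of \cite{LM17}.

\begin{Proposition}\label{sound}
Assume that $T$ has a decomposition of length $h$ and satisfies $(\star)$. Then:
\begin{itemize}
\item[(i)] $T(\xi)\notin S_{k-1}$ for all $\xi\neq0$;
\item[(ii)] $T$ has rank and border rank $h$;
\item[(iii)] in every decomposition of length $h$ the $a_i$ are in linear general position, and the set $\{[a_1],\dots,[a_h]\}$ depends only on $T$;
\item[(iv)] if $X\to\PP A$ is injective then $T$ is $h$-identifiable.
\end{itemize}
\end{Proposition}
\begin{proof}
The map $T$ is injective. If $p=T(\xi)\in S_{k-1}$ with $\xi\neq0$ then $p+\hat Y\subset S_k$, so $\TT_pS_k=B$. The tangent space of $H_T\cap\Sec_k(Y)$ at $[p]$ then has dimension $m>0$, against $(\star)$. This proves (i).

The tensors $T'$ such that $T'(\xi)\in S_{k-1}$ for some $\xi\neq0$ form a closed set, since $\PP A^*$ is complete. This set contains every sum of $h-1$ elements of $\hat X$, because some $\xi\neq0$ annihilates $m$ of the summands. So (i) implies (ii).

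If $m+1$ of the $a_i$ were dependent, a nonzero $\xi$ vanishing on them would contradict (i). Hence the star points of any decomposition of length $h$ give the whole of $H_T\cap\Sec_k(Y)$, and the set of $m$-spans depends only on $T$. By Lemma \ref{perm} and descending induction, so does the set of $1$-spans. This proves (iii).

In case (iv) the points of $X$ in the decomposition are thus determined. They are linearly independent by (ii), so their coefficients are determined too.
\end{proof}

\begin{Remark}\label{super}
Suppose that $T$ has a decomposition of length $h$ and $\dim H_T=m$. To verify $(\star)$ it is enough to show that $H_T\cap D$ consists of $\binom hm$ reduced points for some closed subscheme $D\supset\Sec_k(Y)$. Indeed, $H_T\cap\Sec_k(Y)$ is then finite and reduced. By the proof above the $a_i$ are in linear general position, and the star points supply $\binom hm$ points of it.
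\end{Remark}

\begin{Proposition}\label{smooth}
In the situation of Proposition \ref{sound}, assume that $X$ is smooth and that $X\to\PP A$ is an embedding. Then $[T]$ is a smooth point of $\Sec_h(X)$.
\end{Proposition}
\begin{proof}
Let $S$ be the cone over $\Sec_h(X)$, let $\sigma:\hat X^h\to S$ be the sum, and let $x\in\hat X^h$ be the given decomposition. We show that $\sigma$ is a local analytic isomorphism at $x$.

Consider the scheme $\mathcal Z\subset S\times\PP A^*$ defined by $T'(\xi)\in S_k$. It is proper over $S$, and its fiber over $T$ consists of the reduced points $[\xi_I]$. Over a small analytic neighborhood $U$ of $T$ it is therefore a disjoint union of finite pieces $\mathcal Z_I$. By Nakayama's lemma each $\mathcal Z_I\to U$ is a closed embedding. We may assume that Proposition \ref{sound}(i) holds on all of $U$. Then every $T'\in U$ with a decomposition of length $h$ has $\binom hm$ distinct star points, so it lies in the image of every $\mathcal Z_I$. Such $T'$ are dense and $U$ is reduced. Hence $\mathcal Z_I$ is the graph of a holomorphic map $\phi_I:U\to\PP A^*$.

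For $x'$ near $x$, the star points of $x'$ are the $\phi_I(\sigma(x'))$. The point $[a'_i]$ is the common zero of $m$ independent ones among them, and it determines the $i$-th point of $X$. The coefficients are then given by Cramer's rule. So $x'$ is expressed holomorphically in terms of $\sigma(x')$. It remains to prove that $\sigma$ maps every compact neighborhood of $x$ onto a neighborhood of $T$. By density, it is enough to show the following: if $T_\nu\to T$ and each $T_\nu$ has a decomposition of length $h$, then a subsequence of these decompositions converges to $x$, up to order.

Passing to a subsequence, assume that $\langle a_{\nu,j}:j\in J\rangle$ converges to a subspace $P_J$ for all $J$ with $1\leq|J|\leq m$. The star points of $T_\nu$ are the $\phi_I(T_\nu)$, so $J\mapsto P_J$ is a bijection from the sets of cardinality $m$ to the $m$-spans of the $a_i$. Suppose that the same holds in cardinality $j\geq2$, and let $|J|=j-1$. Then $P_J$ lies in the $h-j+1$ distinct $j$-spans $P_{J\cup\{i\}}$ with $i\notin J$. By Lemma \ref{perm} it is a $(j-1)$-span and it lies in no other $j$-span. So $P_J$ determines $J$, and we have a bijection in cardinality $j-1$. In cardinality one we find that $[a_{\nu,i}]\to[a_i]$, up to order. Thus the points of $X$ converge. Their limits are linearly independent, so the coefficients converge as well.
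\end{proof}

\section{Effectiveness of the generalized catalecticant method}\label{Eff}
We begin with the key estimate. The empty set has infinite codimension, and a set of negative dimension is empty.

\begin{Lemma}\label{key}
Let $Z\subset B$ be a closed cone. For general $b_1,\dots,b_l\in\hat Y$ the set
$$\{\mu\in(\CC^*)^l:\mu_1b_1+\dots+\mu_lb_l\in Z\}$$
has codimension at least $\dim S_l-\dim Z$ in $(\CC^*)^l$.
\end{Lemma}
\begin{proof}
Let $\Omega\subset\hat Y^l$ be the set of $l$-tuples of nonzero smooth points such that $\sum_i\TT_{b_i}\hat Y$ has its generic dimension $\dim S_l$. It is open and dense. It is also invariant under $(\CC^*)^l$, because $\TT_{\mu b}\hat Y=\TT_b\hat Y$.

The differential of the sum $\sigma:\Omega\to B$ has rank $\dim S_l$ at every point. So every fiber of $\sigma$ has dimension at most $\dim\Omega-\dim S_l$, and $\sigma^{-1}(Z)$ has codimension at least $\dim S_l-\dim Z$ in $\Omega$. The same bound holds inside a general fiber of $\Omega\to Y^l$, and these fibers are the orbits of $(\CC^*)^l$.
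\end{proof}

Given $a_1,\dots,a_h$ in linear general position, we stratify $\PP A^*$ by the sets
$$O_I=\{[\xi]:\xi(a_i)\neq0\text{ if and only if }i\in I\}.$$
The nonempty strata have $|I|=k+t$ with $0\leq t\leq m$, and $\dim O_I=t$. Those with $t=0$ are the star points. The next lemma is the dimension count in Kleiman's theorem on general translates \cite{Kl74}.

\begin{Lemma}\label{move}
Let $|I|=k+t$, and let $W\subset(\CC^*)^I$ be closed, invariant under scalars, and of codimension at least $\gamma$. For general $\lambda\in(\CC^*)^h$ the set of $[\xi]\in O_I$ such that $(\lambda_i\xi(a_i))_{i\in I}\in W$ has dimension at most $t-\gamma$.
\end{Lemma}
\begin{proof}
For fixed $[\xi]\in O_I$ the condition on $\lambda$ has codimension at least $\gamma$. So the pairs $(\lambda,[\xi])$ satisfying it form a set of dimension at most $h+t-\gamma$. Take a general fiber of its projection to $(\CC^*)^h$.
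\end{proof}

\begin{thm}\label{eff}
A general $T\in\Sec_h(X)$ satisfies $(\star)$ if and only if
\begin{itemize}
\item[-] $c>m$; or
\item[-] $c=m$ and $\deg\Sec_k(Y)=\binom hm$.
\end{itemize}
In the remaining cases $H_T\cap\Sec_k(Y)$ has more than $\binom hm$ points for general $T$.
\end{thm}
\begin{proof}
The properties involved are constructible. So we may take $T=\sum_i\lambda_ia_i\otimes b_i$, choosing first general points of $X$ and then a general $\lambda\in(\CC^*)^h$. The $a_i$ are in linear general position. Since $h\geq m+1$ and both images of $X$ are non-degenerate, the linear map $T$ has maximal rank. If $c<m$ then either $H_T=\PP B$ or $\dim H_T=m>c$, and in both cases $H_T\cap\Sec_k(Y)$ is infinite. From now on let $c\geq m$.

Fix a closed cone $Z\subset B$. By Lemmas \ref{pal}, \ref{key} and \ref{move}, for $|I|=k+t$ we have
\begin{equation}\label{est}
\dim\{[\xi]\in O_I:T(\xi)\in Z\}\leq t-\min\{2t,c\}-(\dim S_k-\dim Z).
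\end{equation}
As $0\leq t\leq m\leq c$, the number $t-\min\{2t,c\}$ is never positive. It vanishes only if $t=0$ or $t=m=c$.

First take $Z=\operatorname{Sing}(S_k)\cup\{0\}$. The right hand side of (\ref{est}) is always negative. So $T$ is injective, and $H_T$ meets $\Sec_k(Y)$ only at smooth points. Next take $Z=S_k$. We find that $H_T\cap\Sec_k(Y)$ is finite, and that for $c>m$ it is supported on the images of the star points.

We check that these points are reduced. Let $|I|=k$ and $p=T(\xi_I)$. The space $\TT_pS_k$ contains $\sum_{i\in I}\TT_{b_i}\hat Y$, and both have dimension $\dim S_k$. Hence
\begin{equation}\label{tan}
\TT_pS_k=\sum_{i\in I}\TT_{b_i}\hat Y.
\end{equation}
The $b_j$ with $j\notin I$ are $m\leq c$ further general points of a non-degenerate cone, so they are independent modulo this space. Therefore $T(\eta)\in\TT_pS_k$ forces $\eta(a_j)=0$ for all $j\notin I$, that is $\eta\in\langle\xi_I\rangle$.

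This proves $(\star)$ for $c>m$. For $c=m$ the intersection is proper, and it contains $\binom hm$ transversal points. By B\'ezout's theorem it has no other points exactly when $\deg\Sec_k(Y)=\binom hm$.
\end{proof}

\begin{Remark}
If $c>m$ the full ideal of $\Sec_k(Y)$ is not needed. Let $D\supset\Sec_k(Y)$ be any closed subscheme of the same dimension which is reduced at the generic point of $\Sec_k(Y)$, and let $\hat D$ be its cone. Apply (\ref{est}) to $Z=\hat D$ and to $Z=(S_k\cap\operatorname{Sing}\hat D)\cup\{0\}$. The same proof shows that $H_T\cap D$ consists of $\binom hm$ reduced points for general $T$.
\end{Remark}

\section{Polynomials}\label{Pol}
To deduce Theorem \ref{main} we must make both conditions of Theorem \ref{eff} explicit for $Y=\cV^n_e$, where $e=d-s$. For a finite set $\Gamma\subset\PP^n$, let $I_\Gamma(e)$ be the space of forms of degree $e$ vanishing on $\Gamma$, and $I_{2\Gamma}(e)$ the subspace of those singular along $\Gamma$. If $\Gamma$ consists of $k$ general points then $c=\dim I_{2\Gamma}(e)$. We use the following results.
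\begin{itemize}
\item[-] For $e=2$ we have $c=\binom{n+2-k}{2}$ if $k\leq n$, and $c=0$ otherwise.
\item[-] (Alexander and Hirschowitz \cite{AH95}.) For $e\geq3$ we have $c=\max\{0,R_e-k(n+1)\}$, unless $(n,e,k)$ is one of $(2,4,5)$, $(3,4,9)$, $(4,3,7)$, $(4,4,14)$. In these four cases $c=1$.
\item[-] (Ciliberto and Russo \cite[Theorem 4.2]{CR06}.) Let $Y$ be any irreducible non-degenerate variety with $c>0$. Then $\deg\Sec_k(Y)\geq\binom{c+k}{k}$. If equality holds, the projection of $Y$ from the span of $k-1$ general tangent spaces is a variety of minimal degree. Its codimension is $c$, by Terracini's lemma.
\item[-] (Del Pezzo and Bertini, see \cite{EH87}.) A variety of minimal degree and codimension at least two is a rational normal scroll, the Veronese surface in $\PP^5$, or a cone over one of these.
\end{itemize}
The structure of secant varieties of minimal degree is studied in general in \cite{CK22}. For Veronese varieties a direct argument gives what we need.

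\begin{Proposition}\label{mindeg}
Let $n\geq2$ and $c\geq2$, and assume that $\deg\Sec_k(\cV^n_e)=\binom{c+k}{k}$. Then either $(n,e,k,c)=(2,3,2,4)$, or $c=3$ and $\Sec_{k+1}(\cV^n_e)$ does not fill the ambient space.
\end{Proposition}
\begin{proof}
Let $\Gamma=\{p_1,\dots,p_k\}$ be general, and let $\tau:\PP^n\dashrightarrow Y'$ be the dominant map given by the forms of degree $e$ singular at $p_1,\dots,p_{k-1}$. Then $Y'$ has minimal degree and codimension $c$. If $Y'$ is the Veronese surface or a cone over it, then $c=3$ and some hyperplane is tangent to $Y'$ at two general points. This gives a form singular at $k+1$ general points, which is the second alternative.

Otherwise $Y'$ contains a linear space $\Pi$ of codimension one through the smooth point $\tau(p_k)$. The elements of $I_{2\Gamma}(e)$ correspond to the hyperplanes tangent to $Y'$ at $\tau(p_k)$, and these contain $\Pi$. So they all vanish on a hypersurface through $p_k$. Let $G$ be the greatest common divisor of $I_{2\Gamma}(e)$, and let $a\geq1$ be its degree. The multiplicity of $G$ at $p_i$ is constant for general $(p_1,\dots,p_k)$, so by symmetry it does not depend on $i$. Hence $G$ vanishes on $\Gamma$, and it is either singular at all the $p_i$ or smooth at all of them. In both cases we will use the inequality
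\begin{equation}\label{cond}
k(n+1)\geq R_e-c,
\end{equation}
and the fact that $\Delta_j=R_j-R_{j-1}=\binom{n-1+j}{n-1}$ is strictly increasing in $j$.

Suppose that $G$ is singular along $\Gamma$. Then $a\geq2$, and $I_{2\Gamma}(e)$ consists of all the multiples of $G$ of degree $e$. So $c=R_{e-a}$ and $e>a$, and (\ref{cond}) gives
$$k(n+1)\geq R_{a+1}-(n+1).$$
If $a=2$ then $k\leq n$, so $R_3\leq(n+1)^2$, which is false for $n\geq2$. If $a\geq3$, the existence of $G$ and the Alexander--Hirschowitz theorem give $k(n+1)\leq R_a+1$. Then $\Delta_{a+1}\leq n+2$, whereas $\Delta_{a+1}=\binom{n+a}{n-1}\geq n+3$.

So $G$ is smooth along $\Gamma$. Then $I_{2\Gamma}(e)=G\cdot I_\Gamma(e-a)$, so $c=R_{e-a}-k$ and the forms in $I_\Gamma(e-a)$ have no common factor. Any $G'\in I_\Gamma(a)$ satisfies $G'\cdot I_\Gamma(e-a)\subset I_{2\Gamma}(e)$, and hence is divisible by $G$. Thus $R_a=k+1$. As $c\geq2$, it follows that $e\geq2a+1$. Now (\ref{cond}) yields
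$$n\sum_{i=1}^a\Delta_i=nk\geq R_e-R_{e-a}\geq\sum_{i=1}^a\Delta_{a+1+i},$$
and the last inequality is strict unless $e=2a+1$. On the other hand, for $1\leq i\leq a$,
$$\frac{\Delta_{a+1+i}}{\Delta_i}=\prod_{j=1}^{n-1}\Big(1+\frac{a+1}{i+j}\Big)\geq\prod_{j=1}^{n-1}\Big(1+\frac1j\Big)=n,$$
and the $j$-th factors agree only if $j=1$ and $i=a$. Equality must hold everywhere. So $n=2$, $a=1$, $e=3$, and then $k=2$, $c=4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The final assertion follows from Propositions \ref{sound} and \ref{smooth}. For the rest we apply Theorem \ref{eff} with $m=N_s$ and $k=h-N_s$. If $e=1$ then $c=0$, so let $e\geq2$.

Consider first the condition $c>N_s$. For $e\geq3$ it reads $R_e-k(n+1)>N_s$, which is (i). For $e=2$ we have $c\leq\binom{n+1}{2}<N_2$, so $s=1$. The condition becomes $k\leq n$ and $\binom{2n+2-h}{2}>n$, which is (ii).

Now let $c=N_s$. For $n=1$ this means $d=2h-1$. The secant variety of the rational normal curve has degree $\binom{e-k+1}{k}=\binom{c+k}{k}$, so we obtain (iii).

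For $n\geq2$, assume that the degree is $\binom{c+k}{k}$ and apply Proposition \ref{mindeg}. The first alternative does not occur, since $N_s\neq4$ when $n=2$. Hence $N_s=3$, that is $(n,s)=(3,1)$. If $e=2$ then $k=2$. If $e\geq3$ then $R_e=4k+3$, so $(3,e,k+1)$ is an exception to the Alexander--Hirschowitz theorem and $(e,k)=(4,8)$. These are the two cases in (iv).

Conversely, in these two cases $c=3$, $d=2f+1$, $h=R_f+1$ and $k=R_f-2$, with $f=1,2$. The middle catalecticant of $F(\xi)$ is $\sum_i\xi(L_i)L_i^f\otimes L_i^f$, and for general $F$ any $R_f$ of the $L_i^f$ are independent. If exactly $l$ coefficients are nonzero, this matrix has rank $l$ for $l\leq R_f$, and rank at least $R_f-1$ for $l=h$. So $F(\xi)\in S_k$ only at the star points. By the last assertion of Theorem \ref{eff}, condition $(\star)$ holds.
\end{proof}

\section{Catalecticant minors}\label{Min}
In this section $s=1$, $m=n$, $f=\lfloor\frac{d-1}{2}\rfloor$, $f'=d-1-f$ and $\delta=R_f-k$. The conditions of Theorem \ref{minors} say that $\delta\geq1$ and, if $d$ is odd, that $\binom{\delta+1}{2}>n$ or $(n,\delta)\in\{(1,1),(3,2)\}$. We need two lemmas on general points. The first one says that a certain Gale transform, in the sense of \cite{EP00}, lies on no quadric.

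\begin{Lemma}\label{gale}
Let $f\geq2$, $1\leq g\leq n-1$ and $l=R_f+g$. Let $L_1,\dots,L_l$ be general linear forms, and let $K\subset\CC^l$ be the $g$-dimensional space of linear relations among the $L_i^f$. Then the squares of the $l$ coordinate functions on $K$ span $\Sym^2K^*$.
\end{Lemma}
\begin{proof}
The assertion is open among the $l$-tuples whose $f$-th powers span $\Sym^fV$, so one example suffices. For $q\in\CC^{n+1}$ write $L_q=\sum_aq_ax_a$. Let $\alpha$ run over the $R_f$ vectors of non-negative integers with sum $f$. The polynomial $\ell_\alpha(q)=\prod_a\binom{q_a}{\alpha_a}$ has degree $f$, equals $1$ at $\alpha$, and vanishes at the other such vectors. By interpolation, the $L_\alpha^f$ form a basis, and
$$L_q^f=\sum_\alpha\ell_\alpha(q)L_\alpha^f\qquad\text{whenever }q_0+\dots+q_n=f.$$
We add to the $L_\alpha$ the forms $L_{q^i}$ for $i=1,\dots,g$, where $q^i_0=f+n-1$, $q^i_i=0$, and the other entries of $q^i$ are $-1$. The $g$ resulting relations are a basis of $K$. Let $z_1,\dots,z_g$ be the dual basis. These are the coordinate functions attached to the added forms.

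Take $a\neq b$, and let $\alpha$ have entries $\alpha_a=f-1$ and $\alpha_b=1$. Then $\ell_\alpha(q^i)$ vanishes for $i\in\{a,b\}$, and otherwise it takes a nonzero value independent of $i$. So the coordinate function attached to $\alpha$ is a nonzero multiple of $\sum_{i\notin\{a,b\}}z_i$. Put $z=z_1+\dots+z_g$. Since $0,n\notin\{1,\dots,g\}$, we obtain in this way $z$, $z-z_a$ and $z-z_a-z_b$ for all distinct $a,b\in\{1,\dots,g\}$. The identity
$$(z-z_a-z_b)^2-(z-z_a)^2-(z-z_b)^2+z^2=2z_az_b$$
concludes the proof.
\end{proof}

\begin{Lemma}\label{prod}
Assume that $\delta\geq1$ and $\binom{\delta+1}{2}\geq n$. For a set $\Gamma$ of $k$ general points of $\PP^n$, the products of two elements of $I_\Gamma(f)$ span a space of dimension at least $n$.
\end{Lemma}
\begin{proof}
It suffices to find one such set imposing independent conditions in degree $f$. Let $G$ be a square-free form of degree $f-1$, and put $\delta'=\min\{\delta,n+1\}$. Choose $R_f-n-1$ points of $\{G=0\}$ such that the forms of degree $f$ through them are exactly the multiples of $G$, and add $n+1-\delta'$ general points. These $R_f-\delta'\geq k$ points impose independent conditions. The forms through them are $G\cdot E$, where $E$ is a space of linear forms of dimension $\delta'$. Any $k$ of the points will do, since $G^2\cdot\Sym^2E$ has dimension $\binom{\delta'+1}{2}\geq n$.
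\end{proof}

\begin{proof}[Proof of Theorem \ref{minors}]
Write $F=\sum_i\lambda_iL_i^d$, with general $L_i$ and then general $\lambda$. We identify $H^1_{\partial F}$ with $\PP V^*$. The middle catalecticant of $F(\xi)$ is
$$M(\xi)=\sum_{i=1}^h\mu_iL_i^f\otimes L_i^{f'},\qquad\mu_i=\lambda_i\xi(L_i).$$
Assume that the numerical conditions hold. Let $[\xi]\in O_I$ with $|I|=l=k+t$ and $1\leq t\leq n$. We claim that $M(\xi)$ has rank greater than $k$.

If $d$ is even then $h<R_f+n\leq R_{f'}$. So the $L_i^{f'}$ are independent, and the rank is $\min\{l,R_f\}>k$.

Let $d$ be odd, and set $g=l-R_f=t-\delta\leq n-1$. If $g\leq0$ the rank is $l>k$. Otherwise write $M(\xi)=P\operatorname{diag}(\mu)P^{\top}$, where the columns of $P$ are the $L_i^f$ with $i\in I$, and let $K=\ker P$. The matrix $P^{\top}$ is injective with image $K^\perp$. Hence $v\mapsto\operatorname{diag}(\mu)P^{\top}v$ identifies $\ker M(\xi)$ with the radical of the quadratic form
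$$Q_\mu(u)=\sum_{i\in I}\mu_i^{-1}u_i^2,\qquad u\in K.$$
We must show that this radical has dimension less than $\delta$. This is clear if $g<\delta$, which covers $(n,\delta)=(1,1),(3,2)$. So let $\binom{\delta+1}{2}>n$. For $f=1$ the claim follows from Theorem \ref{eff}, because $\cD_k$ is supported on $\Sec_k(\cV^n_2)$. For $f\geq2$, Lemma \ref{gale} shows that $Q_\mu$ is a surjective linear function of $(\mu_i^{-1})_{i\in I}$. So the $\mu$ for which $Q_\mu$ has corank at least $\delta$ have codimension at least $\binom{\delta+1}{2}>t$, and the claim follows from Lemma \ref{move}.

Thus $H^1_{\partial F}\cap\cD_k$ is supported on the star points. At $\xi_I$ the matrix $M$ has rank exactly $k$. A tangent vector $\eta$ to the intersection therefore satisfies
$$\sum_{j\notin I}\lambda_j\eta(L_j)\,\overline{L_j^f}\otimes\overline{L_j^{f'}}=0,$$
where the bars denote classes modulo the corresponding powers of the $L_i$ with $i\in I$. The $n$ tensors in this sum are independent. For even $d$ this holds because the first factors are nonzero and the second factors are independent. For odd $d$ they are $n$ general members of the irreducible family $\overline{L^f}\otimes\overline{L^f}$. The span of this family is dual to the span of the products in Lemma \ref{prod}, so it has dimension at least $n$. Hence $\eta\in\langle\xi_I\rangle$, and the intersection is reduced.

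Conversely, if $\delta\leq0$ there are no minors of size $k+1$, and the intersection is $\PP^n$. Let $d$ be odd, $\delta\geq1$ and $\binom{\delta+1}{2}\leq n$. Then $\delta\leq n\leq R_f-R_{f-1}$, so only the middle catalecticant has minors of size $k+1$. Hence $H^1_{\partial F}\cap\cD_k$ is a section by a $\PP^n$ of $\Sec_k(\cV_2^{N_f})$, which has codimension $\binom{\delta+1}{2}$. If this number is less than $n$ the section is infinite. If it equals $n$ and the section consists of $\binom hn$ reduced points, then $\Sec_k(\cV_2^{N_f})$ has degree $\binom{n+k}{k}$. The projection of $\cV_2^{N_f}$ from $k-1$ general tangent spaces is $\cV_2^\delta$, and by the theorem of Ciliberto and Russo it has minimal degree. So $2^\delta=\binom{\delta+1}{2}+1$, that is $(n,\delta)=(1,1)$ or $(3,2)$.
\end{proof}

\section{Mixed tensors}\label{Mix}
Let $X$ be the Segre--Veronese variety of rank one tensors in $\bigotimes_{j=1}^p\Sym^{d_j}V_j$, where $\dim V_j=n_j+1\geq2$. Fix a nontrivial flattening
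$$A=\bigotimes_{j=1}^p\Sym^{s_j}V_j,\qquad B=\bigotimes_{j=1}^p\Sym^{d_j-s_j}V_j.$$
Then $Y$ is a Segre--Veronese variety of dimension $y=\sum_{s_j<d_j}n_j$. In \cite[Theorem 7.2]{LMR21} effectiveness is obtained for $h\leq m+2$. Theorem \ref{eff} gives the exact range. In particular, it gives the following bound, which needs no information on defectivity.

\begin{Corollary}
A general $T\in\Sec_h(X)$ satisfies $(\star)$, and hence the hypotheses of \cite[Theorem 7.2]{LMR21}, whenever
$$m<h<\frac{\dim B+my}{y+1}.$$
If $h$ exceeds the right hand side and $\Sec_k(Y)$ has the expected dimension, then a general $T$ does not satisfy $(\star)$.
\end{Corollary}
\begin{proof}
We have $c\geq\max\{0,\dim B-k(y+1)\}$, with equality if the dimension is the expected one. Apply Theorem \ref{eff} and Proposition \ref{sound}(i).
\end{proof}

The star points depend only on the $a_i$. So when some $s_j$ vanishes, counting them does not rule out a second decomposition with the same $a_i$. The next result supplies this step.

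\begin{Proposition}\label{mixid}
Assume that $T$ has a decomposition of length $h$ and satisfies $(\star)$. Then $T$ is $h$-identifiable in each of the following cases:
\begin{itemize}
\item[(i)] all the $s_j$ are positive;
\item[(ii)] $Y$ is the variety of matrices, or of symmetric matrices, of rank one;
\item[(iii)] the intersection of the $\binom hm$ spaces $\TT_{T(\xi_I)}S_k$ is zero.
\end{itemize}
If $c\geq m$ and $\dim S_{k+1}=(k+1)(y+1)$, then (iii) holds for general $T\in\Sec_h(X)$.
\end{Proposition}
\begin{proof}
Case (i) is Proposition \ref{sound}(iv). In general, by Proposition \ref{sound}(iii) a second decomposition can be written as $T=\sum_ia_i\otimes b'_i$, with the same $a_i$.

In case (ii) write $b_i=u_i\otimes v_i$ and $b'_i=u'_i\otimes v'_i$. The matrix $T(\xi_I)$ has rank exactly $k$, so its column space is $\langle u_i:i\in I\rangle=\langle u'_i:i\in I\rangle$. The $u_i$ span a space of dimension greater than $k$, since otherwise $H_T\subset\Sec_k(Y)$. So each $u_i$ belongs to an independent set of $k+1$ of them, and the column spaces with $I\ni i$ intersect in $\langle u_i\rangle$. Hence $u'_i$ is proportional to $u_i$, and likewise $v'_i$ to $v_i$. Comparing coefficients in $T(\xi_I)$ gives $b'_i=b_i$.

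In case (iii) fix $I$ and set $\Lambda=\TT_{T(\xi_I)}S_k$. For $i\in I$, the lines through $T(\xi_I)$ with directions $b_i$ and $b'_i$ lie in $S_k$, so $b_i,b'_i\in\Lambda$. Hence $\sum_{j\notin I}a_j\otimes(b_j-b'_j)\in A\otimes\Lambda$. These $a_j$ are independent, so $b_j-b'_j\in\Lambda$ for every index $j$. As $I$ is arbitrary, $b_j=b'_j$.

Under the last hypothesis, the tangent spaces of $\hat Y$ at general points $b_1,\dots,b_{k+1}$ are independent. By (\ref{tan}), the spaces in (iii) with $I\subset\{1,\dots,k+1\}$ already intersect in zero.
\end{proof}

\begin{Remark}
Take $X=(\PP^1)^p$ with $p\geq6$, and let $A$ be the first factor. Then $m=1$, and $Y=(\PP^1)^{p-1}$ is not defective \cite{CGG11}. So $(\star)$ together with Proposition \ref{mixid}(iii) is an effective criterion for $2\leq h\leq2^{p-1}/p$. This is about half of the generic rank, while the rank of a classical flattening is at most $2^{p/2}$.
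\end{Remark}

\begin{thebibliography}{COV17b}

\bibitem[AC20]{AC20} E.~Angelini and L.~Chiantini, \emph{On the identifiability of ternary forms}, Linear Algebra Appl. \textbf{599} (2020), 36--65.

\bibitem[AH95]{AH95} J.~Alexander and A.~Hirschowitz, \emph{Polynomial interpolation in several variables}, J. Algebraic Geom. \textbf{4} (1995), 201--222.

\bibitem[BL26]{BL26} A.~Taveira Blomenhofer and B.~Lovitz, \emph{Border rank=rank for Kruskal tensors and a Kruskal's theorem for skew decompositions}, arXiv:2608.21562, 2026.

\bibitem[CGG11]{CGG11} M.~V. Catalisano, A.~V. Geramita, and A.~Gimigliano, \emph{Secant varieties of $\PP^1\times\dots\times\PP^1$ ($n$-times) are not defective for $n\geq5$}, J. Algebraic Geom. \textbf{20} (2011), 295--327.

\bibitem[CK22]{CK22} J.~Choe and S.~Kwak, \emph{Determinantal characterization of higher secant varieties of minimal degree}, arXiv:2207.06851, 2022.

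\bibitem[COV17a]{COV17a} L.~Chiantini, G.~Ottaviani, and N.~Vannieuwenhoven, \emph{Effective criteria for specific identifiability of tensors and forms}, SIAM J. Matrix Anal. Appl. \textbf{38} (2017), 656--681.

\bibitem[COV17b]{COV17b} L.~Chiantini, G.~Ottaviani, and N.~Vannieuwenhoven, \emph{On generic identifiability of symmetric tensors of subgeneric rank}, Trans. Amer. Math. Soc. \textbf{369} (2017), 4021--4042.

\bibitem[CR06]{CR06} C.~Ciliberto and F.~Russo, \emph{Varieties with minimal secant degree and linear systems of maximal dimension on surfaces}, Adv. Math. \textbf{200} (2006), 1--50.

\bibitem[DD15]{DD15} I.~Domanov and L.~De~Lathauwer, \emph{Generic uniqueness conditions for the canonical polyadic decomposition and INDSCAL}, SIAM J. Matrix Anal. Appl. \textbf{36} (2015), 1567--1589.

\bibitem[EH87]{EH87} D.~Eisenbud and J.~Harris, \emph{On varieties of minimal degree (a centennial account)}, Proc. Sympos. Pure Math. \textbf{46}, Part 1 (1987), 3--13.

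\bibitem[EP00]{EP00} D.~Eisenbud and S.~Popescu, \emph{The projective geometry of the Gale transform}, J. Algebra \textbf{230} (2000), 127--173.

\bibitem[IK99]{IK99} A.~Iarrobino and V.~Kanev, \emph{Power sums, Gorenstein algebras, and determinantal loci}, Lecture Notes in Mathematics, vol. 1721, Springer, 1999.

\bibitem[Kl74]{Kl74} S.~L. Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974), 287--297.

\bibitem[KMW25]{KMW25} P.~K. Kothari, A.~Moitra, and A.~S. Wein, \emph{Overcomplete tensor decomposition via Koszul--Young flattenings}, Proceedings of FOCS 2025, 1871--1882.

\bibitem[Kr77]{Kr77} J.~B. Kruskal, \emph{Three-way arrays: rank and uniqueness of trilinear decompositions, with application to arithmetic complexity and statistics}, Linear Algebra Appl. \textbf{18} (1977), 95--138.

\bibitem[LM17]{LM17} J.~M. Landsberg and M.~Micha{\l}ek, \emph{On the geometry of border rank decompositions for matrix multiplication and other tensors with symmetry}, SIAM J. Appl. Algebra Geom. \textbf{1} (2017), 2--19.

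\bibitem[LMR21]{LMR21} A.~Laface, A.~Massarenti, and R.~Rischter, \emph{Decomposition algorithms for tensors and polynomials}, arXiv preprint, July 2021. Statement numbers refer to this version.

\bibitem[MMS18]{MMS18} A.~Massarenti, M.~Mella, and G.~Staglian\`o, \emph{Effective identifiability criteria for tensors and polynomials}, J. Symbolic Comput. \textbf{87} (2018), 227--237.

\bibitem[OO13]{OO13} L.~Oeding and G.~Ottaviani, \emph{Eigenvectors of tensors and algorithms for Waring decomposition}, J. Symbolic Comput. \textbf{54} (2013), 9--35.

\end{thebibliography}

\end{document}
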